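\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[$(\beta)$-distortion from a single umbel]{$(\beta)$-distortion of countably branching trees from a single umbel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier and Zhang showed that the complete countably branching tree of height $h$ requires distortion $\Omega(\log(h)^{1/p})$ in every Banach space with property $(\beta_p)$, and unbounded distortion in every space with property $(\beta)$. A short proof of this theorem is given, with the same constant. One vertex is marked on each branch, a diagonal argument finds a vertex that is marked through all of its children, and the definition of the $(\beta)$-modulus is applied once. No self-improvement, Ramsey theorem or Poincar\'e-type inequality is needed. Short proofs of the lower bound for parasol graphs and of the matching upper bound for weighted trees are also included.
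\end{abstract}

\maketitle

\section{Introduction}

The \emph{distortion} of an injective map $f$ between metric spaces is $\lip(f)\lip(f^{-1})$. We write $c_Y(X)\in[1,\infty]$ for the infimum of the distortions of all injective maps from $X$ into $Y$. In this note $Y$ is a Banach space and $B_Y$ is its closed unit ball. A sequence is \emph{$t$-separated} if any two of its terms are at distance at least $t$. Property $(\beta)$ of Rolewicz \cite{Rolewicz} will be used in the form found by Kutzarova \cite{Kutzarova}, with the modulus from \cite{ADC}.

\begin{defn}\label{beta}
For every $t>0$ such that $B_Y$ contains an infinite $t$-separated sequence, let
$$\bar\beta_Y(t):=1-\sup\Big\{\inf_{i\ge1}\frac{\|x-y_i\|}{2}\colon x\in B_Y,\ (y_i)_{i=1}^\infty\subset B_Y\text{ is $t$-separated}\Big\}.$$
The space $Y$ has \emph{property $(\beta)$} if $\bar\beta_Y(t)>0$ for all such $t$. It has \emph{property $(\beta_p)$ with constant $\gamma>0$} if $\bar\beta_Y(t)\ge\gamma t^p$ for all such $t$.
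\end{defn}

\noindent The function $\bar\beta_Y$ is clearly non-decreasing.

\medskip

Our subject is the theorem of Baudier and Zhang \cite[Theorem 2.1]{BZ} on the distortion, in these spaces, of the complete countably branching tree $T^\omega_h$ of height $h$. It is the asymptotic counterpart of Bourgain's estimate for binary trees \cite{Bourgain}, and its qualitative part goes back to Baudier, Kalton, and Lancien \cite{BKL}. We know of three earlier approaches to the sharp estimate.

The proof in \cite{BZ} follows Johnson and Schechtman \cite{JS} and Kloeckner \cite{Kloeckner}. Property $(\beta)$ is applied level after level to extract a copy of the tree of half the height on which the distortion is smaller, and the resulting recurrence is then summed. Baudier and Gartland \cite{BG} obtain the estimate from a Poincar\'e-type inequality, proved by induction on the number of scales; see also \cite[Chapter 14]{BaudierLancien}. Finally, Malthaner \cite{Malthaner} adapts the argument of Matou\v{s}ek \cite{Matousek}. Ramsey's theorem provides a subtree whose branches are all distorted in nearly the same way, and an approximate midpoint on one branch then yields an umbel (a fork with infinitely many tips) that is too straight for property $(\beta)$.

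\smallskip

The proof in Section \ref{trees} is closest to the last approach. The plan of looking for one nearly straight fork is Matou\v{s}ek's, and the search along a branch is a form of the classical approximate midpoint argument. Our observation is that the branches need not be made to resemble each other. A dyadic interval is determined by its midpoint, so two branches that select the same midpoint have also selected the same scale. Enough branches with a common midpoint are supplied by a three-line diagonal argument. That argument is of a familiar kind, but we have not seen it used for this problem. No subtree is extracted and no estimate is iterated. A single inequality, \eqref{key} below, gives both the qualitative and the quantitative statement.

\smallskip

The rest of the note is not needed for that proof, and concerns the two other distortion estimates of \cite{BZ}. The parasol graphs are treated in Section \ref{parasols}. In Section \ref{upper} the upper bound for weighted trees, which shows that the lower bound has the right order, is obtained from an embedding whose coordinates are simply lengths.

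\section{Lower bounds in spaces with property $(\beta)$}

Graphs carry their shortest path metric $\rho$. Given a map $f$ from a graph into $Y$, the \emph{stretch} of a pair of distinct vertices is
$$\sigma(u,v):=\frac{\|f(u)-f(v)\|}{\rho(u,v)}.$$
An embedding with distortion at most $D$ will always be rescaled so that all stretches lie in $[1,D]$.

\subsection{Countably branching trees}\label{trees}

The vertices of $T^\omega_h$ are the sequences of positive integers of length at most $h$. The root is the empty sequence, the \emph{height} of a vertex is its length, and each vertex is adjacent to its one-term extensions, called its children. A \emph{branch} is a path from the root down to a leaf.

\begin{lemma}[Marking lemma]\label{marking}
Suppose that every branch of $T^\omega_h$ is assigned one of its non-leaf vertices, called its mark. Then there is a non-leaf vertex $b$ such that every child of $b$ lies on a branch with mark $b$.
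\end{lemma}

\begin{proof}
Otherwise every non-leaf vertex $b$ has a child $b'$ that lies on no branch with mark $b$. Start at the root and always step from $b$ to $b'$. This traces a branch, and none of its vertices can be its mark.
\end{proof}

\begin{theorem}[\cite{BZ}]\label{main}
Let $Y$ be a Banach space.
\begin{enumerate}
\item[(i)] If some equivalent norm on $Y$ has property $(\beta)$, then $\sup_{h\ge1}c_Y(T^\omega_h)=\infty$.
\item[(ii)] If $p\in(1,\infty)$ and $Y$ has property $(\beta_p)$ with constant $\gamma$, then for all $h\ge2$,
$$c_Y(T^\omega_h)\ge 2\gamma^{1/p}\lfloor\log_2h\rfloor^{1/p}\ge2\gamma^{1/p}\log(h/2)^{1/p}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\ge1$, let $f\colon T^\omega_{2^k}\to Y$ have all stretches in $[1,D]$, and put $\theta:=(D-1)/k$. For $0\le j\le k$, cutting a branch at the heights divisible by $2^j$ divides it into \emph{dyadic segments} of length $2^j$. Call such a segment \emph{taut} if $j\ge1$ and the stretch of its endpoints is at least $D-j\theta$. A whole branch is taut, since $D-k\theta=1$. On each branch choose a shortest taut segment, and take its midpoint as the mark.

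Lemma \ref{marking} gives a vertex $b$ and, through each child of $b$, a chosen segment with midpoint $b$. The midpoint of a dyadic segment of length $2n$ has height an odd multiple of $n$. Hence all these segments have the same length $2n=2^{j+1}$, and so the same upper endpoint $a$. Their lower endpoints $c_1,c_2,\dots$ are at mutual distance $2n$. With $r:=D-j\theta\in[1,D]$ we have, for all $i$,
$$\sigma(a,c_i)\ge r-\theta,\qquad\sigma(a,b)\le r,\qquad\sigma(b,c_i)\le r.$$
Indeed, the segments are taut, while their halves are not taut by minimality. (If the halves are edges, then $r=D$ and the last two bounds are automatic.) Therefore the vectors
\begin{equation}\label{vectors}
x:=\frac{f(a)-f(b)}{nr},\qquad y_i:=\frac{f(c_i)-f(b)}{nr}
\end{equation}
lie in $B_Y$, the sequence $(y_i)$ is $(2/r)$-separated, and $\|x-y_i\|/2\ge1-\theta/r$ for all $i$. By Definition \ref{beta},
\begin{equation}\label{key}
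r\,\bar\beta_Y(2/r)\le\theta=\frac{D-1}{k}.
\end{equation}

For (i) we may assume that the given norm has property $(\beta)$, since renorming changes distortions by a bounded factor. Then \eqref{key} gives $0<\bar\beta_Y(2/D)\le(D-1)/k$, so no $D$ works for all $k$. For (ii), restrict an embedding of $T^\omega_h$ to $T^\omega_{2^k}$ with $k=\lfloor\log_2h\rfloor$. Then \eqref{key} gives $2^p\gamma k\le r^{p-1}(D-1)\le D^p$.
\end{proof}

\begin{rem}
The number of children plays no role before \eqref{key}. For the binary tree of height $2^k$ the same construction produces $x,y_1,y_2$, and $\|x+y_i\|\ge1/r$ for some $i$ because $\|y_1-y_2\|\ge2/r$. If the modulus of uniform convexity of $Y$ is at least $\gamma t^p$, applying it to $x$ and $-y_i$ gives $\gamma r^{-p}\le\theta/r$. Thus $D\ge(\gamma k)^{1/p}$, which is Bourgain's estimate \cite{Bourgain}.
\end{rem}

\subsection{Parasol graphs}\label{parasols}

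These graphs come from \cite{DKR}. Let $P^\omega_0$ be a single edge, and let $P^\omega_1$ have vertices $a,b,s,c_1,c_2,\dots$ and edges $ab$, $bc_i$, $c_is$ for $i\in\bn$. To get $P^\omega_j$, substitute a copy of $P^\omega_1$ for each edge of $P^\omega_{j-1}$, identifying $a$ and $s$ with its endpoints. This multiplies the distances between old vertices by $3$. No marking is needed here, and the proof below is only a rearrangement of the one outlined in \cite{BZ}.

\begin{theorem}[\cite{BZ}]
If some equivalent norm on $Y$ has property $(\beta)$, then $\sup_{\ell\ge1}c_Y(P^\omega_\ell)=\infty$. If $p\in(1,\infty)$ and $Y$ has property $(\beta_p)$ with constant $\gamma$, then $c_Y(P^\omega_\ell)\ge2(2\gamma\ell/3)^{1/p}$.
\end{theorem}

\begin{proof}
Let $f\colon P^\omega_\ell\to Y$ have all stretches in $[1,D]$. For $0\le j\le\ell$ let $M_j\in[1,D]$ be the supremum of the stretches of the pairs that are adjacent in $P^\omega_j$. Choose $j\ge1$ with $M_j-M_{j-1}\le(D-1)/\ell$, and put $r:=M_j$ and $n:=3^{\ell-j}$. For the copy of $P^\omega_1$ that replaces an edge $as$ of $P^\omega_{j-1}$, the vectors \eqref{vectors} lie in $B_Y$ and $(y_i)$ is $(2/r)$-separated. The triangle inequality gives $\|x-y_i\|\ge3\sigma(a,s)/r-1$, so $r\bar\beta_Y(2/r)\le\frac32(r-\sigma(a,s))$. Letting $\sigma(a,s)$ approach $M_{j-1}$ yields \eqref{key} with $2\ell/3$ in place of $k$, and we conclude as before.
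\end{proof}

\section{$\ell_p$-distortion of weighted trees}\label{upper}

Let $T$ be a tree with positive edge weights and root $o$. A path is \emph{descending} if it moves away from the root at every step.

\begin{defn}
An edge coloring of $T$ is \emph{$\kappa$-caterpillar} if every color class is a finite or infinite descending path, and no descending path uses more than $\kappa$ colors.
\end{defn}

Up to the value of the constants, the next theorem is due to Matou\v{s}ek \cite{Matousek} for finite trees and is \cite[Theorem 3.3]{BZ} in general; see also \cite{LMS,LNP}. We keep Matou\v{s}ek's idea of ignoring, at scale $R$, an initial piece of length about $R/\kappa$ in every color class. It is combined with the standard device of slicing a graph at each scale according to the distance from a root, as in \cite{KPR,Rao}.

\begin{theorem}\label{caterpillar}
Let $p\in[1,\infty)$. If $T$ has a $\kappa$-caterpillar coloring, then there is a set $I$ such that $c_{\ell_p(I)}(T)\le32(6+\log_2\kappa)^{1/p}$.
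\end{theorem}

\begin{proof}
Regard each edge as an interval whose length is its weight. Write $[x,y]$ for the arc joining two points and $\lambda$ for length. For a set $S$ that meets the interior of every edge in a possibly empty interval, put $f_S(x):=\lambda([o,x]\cap S)$. If $x\ne y$ are vertices at distance $d$, with last common ancestor $w$, then
\begin{equation}\label{difference}
f_S(x)-f_S(y)=\lambda([w,x]\cap S)-\lambda([w,y]\cap S).
\end{equation}
Let $I$ be a family of such sets, and assume that every point interior to an edge belongs to at most $N$ of them. Then $f:=(f_S)_{S\in I}$ vanishes at $o$ and
$$\|f(x)-f(y)\|_p^p\le d^{p-1}\sum_{S\in I}\lambda([x,y]\cap S)\le Nd^p.$$
It therefore suffices to find a family with $N\le6+\log_2\kappa$ such that, for every pair $x\ne y$, some $S\in I$ satisfies $|f_S(x)-f_S(y)|\ge d/32$.

\smallskip

For $z$ interior to an edge, let $u(z)$ be the distance from $z$ to the top vertex of its color class. For every $R\in\{2^j\colon j\in\mathbb Z\}$ set
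$$A_R:=\Big\{z\colon\frac{R}{8\kappa}<u(z)\le2R\Big\},\qquad H_R(z):=\frac{16}{R}\lambda([o,z]\cap A_R).$$
Split each of the sets $\{m<H_R\le m+1\}$, $m=0,1,\dots$, into components, two points being in the same component if the arc joining them stays in the set. The intersections of these components with $A_R$ are called \emph{$R$-cells}. Let $I$ consist of the color classes and of the $R$-cells for all $R$. For fixed $R$ the cells are disjoint subsets of $A_R$, and $z\in A_R$ only if $u(z)/2\le R<8\kappa u(z)$. So we may take $N=1+\lceil\log_2(16\kappa)\rceil\le6+\log_2\kappa$.

\smallskip

Now fix $x\neq y$. If a color class has an edge in $[x,y]$ and its top outside $[x,y]$, then it contains the edge from $w$ to its parent. Hence there is at most one such class, and it has edges in only one of $[w,x]$ and $[w,y]$. If it covers at least half of $[x,y]$, we are done by \eqref{difference}.

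Otherwise $u\le d$ on at least half of $[x,y]$. At most $2\kappa$ colors occur on $[x,y]$, so the part of $[x,y]$ where $u\le d/(8\kappa)$ has length at most $d/4$. Choosing $R$ with $R\le d<2R$, we get $\lambda([x,y]\cap A_R)\ge d/4\ge R/4$. After exchanging $x$ and $y$ if necessary, $H_R(x)-H_R(w)\ge2$. Thus there is an integer $m$ with $H_R(w)\le m$ and $m+1\le H_R(x)$. As $H_R$ is continuous and non-decreasing along $[w,x]$, the points of $[w,x]$ where $m<H_R\le m+1$ form an interval, whose intersection with $A_R$ has length $R/16$. The component containing this interval omits $w$, and hence all of $[w,y]$. By \eqref{difference}, the corresponding cell $S$ satisfies $f_S(x)-f_S(y)=R/16>d/32$.
\end{proof}

Giving each edge of $T^\omega_h$ its own color produces an $h$-caterpillar coloring, and the image of a countable tree involves only countably many coordinates. Since $\ell_p$ has property $(\beta_p)$ for $p\in(1,\infty)$ (see \cite{ADC,DKLR}), Theorems \ref{main} and \ref{caterpillar} recover the exact order of growth.

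\begin{corollary}[\cite{BZ}]
For every $p\in(1,\infty)$ one has $c_{\ell_p}(T^\omega_h)=\Theta(\log(h)^{1/p})$ as $h\to\infty$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ADC} J. M. Ayerbe, T. Dom\'{\i}nguez Benavides, and S. F. Cutillas, \emph{Some noncompact convexity moduli for the property $(\beta)$ of Rolewicz}, Comm. Appl. Nonlinear Anal. \textbf{1} (1994), 87--98.

\bibitem{BG} F. Baudier and C. Gartland, \emph{Umbel convexity and the geometry of trees}, Adv. Math. \textbf{438} (2024); arXiv:2103.16011.

\bibitem{BKL} F. Baudier, N. J. Kalton, and G. Lancien, \emph{A new metric invariant for Banach spaces}, Studia Math. \textbf{199} (2010), 73--94.

\bibitem{BaudierLancien} F. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{BZ} F. Baudier and S. Zhang, \emph{$(\beta)$-distortion of some infinite graphs}, J. Lond. Math. Soc. (2) \textbf{93} (2016), 481--501; arXiv:1504.04250 (whose numbering is used here).

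\bibitem{Bourgain} J. Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986), 222--230.

\bibitem{DKLR} S. J. Dilworth, D. Kutzarova, G. Lancien, and N. L. Randrianarivony, \emph{Asymptotic geometry of Banach spaces and uniform quotient maps}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2747--2762.

\bibitem{DKR} S. J. Dilworth, D. Kutzarova, and N. L. Randrianarivony, \emph{The transfer of property $(\beta)$ of Rolewicz by a uniform quotient map}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1408.6424.

\bibitem{JS} W. B. Johnson and G. Schechtman, \emph{Diamond graphs and super-reflexivity}, J. Topol. Anal. \textbf{1} (2009), 177--189.

\bibitem{KPR} P. Klein, S. A. Plotkin, and S. Rao, \emph{Excluded minors, network decomposition, and multicommodity flow}, Proc. 25th ACM Symposium on Theory of Computing (1993), 682--690.

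\bibitem{Kloeckner} B. R. Kloeckner, \emph{Yet another short proof of Bourgain's distortion estimate for embedding of trees into uniformly convex Banach spaces}, Israel J. Math. \textbf{200} (2014), 419--422.

\bibitem{Kutzarova} D. Kutzarova, \emph{$k$-$\beta$ and $k$-nearly uniformly convex Banach spaces}, J. Math. Anal. Appl. \textbf{162} (1991), 322--338.

\bibitem{LNP} J. R. Lee, A. Naor, and Y. Peres, \emph{Trees and Markov convexity}, Geom. Funct. Anal. \textbf{18} (2009), 1609--1659.

\bibitem{LMS} N. Linial, A. Magen, and M. Saks, \emph{Low distortion Euclidean embeddings of trees}, Israel J. Math. \textbf{106} (1998), 339--348.

\bibitem{Malthaner} R. Malthaner, \emph{On Matou\v{s}ek-like embedding obstructions of countably branching graphs}, arXiv:2310.03257.

\bibitem{Matousek} J. Matou\v{s}ek, \emph{On embedding trees into uniformly convex Banach spaces}, Israel J. Math. \textbf{114} (1999), 221--237.

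\bibitem{Rao} S. Rao, \emph{Small distortion and volume preserving embeddings for planar and Euclidean metrics}, Proc. 15th Symposium on Computational Geometry (1999), 300--306.

\bibitem{Rolewicz} S. Rolewicz, \emph{On $\Delta$-uniform convexity and drop property}, Studia Math. \textbf{87} (1987), 181--191.

\end{thebibliography}

\end{document}
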